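# Borel graphings: every diameter occurs, and graphability is $\Sigma^1_3$-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the possible diameters of Borel graphings and the complexity of Borel graphability. First, for every $n\in\{1,2,\dots,\infty\}$ there is an equivalence relation whose Borel graphings have least diameter exactly $n$. In fact, there is a single Borel graphable relation such that each of its Borel graphings has every countable connected graph as a component. Second, Borel graphability of analytic equivalence relations is $\mathbf\Sigma^1_3$-complete. These results answer two questions of Lutz and a question of Arant, Kechris and Lutz. We also show that Lutz's example has least diameter exactly three.

## 1. Introduction

For a graph $G$ on a Polish space, let $E_G$ be its connectedness relation. A *Borel graphing* of an equivalence relation $E$ is a Borel graph $G$ with $E_G=E$. Its *diameter* is the supremum of the diameters of its components. If $E$ has a Borel graphing, we call $E$ *Borel graphable* and write $\delta(E)\in\omega\cup\{\infty\}$ for the least diameter of a Borel graphing of $E$.

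Every Borel graphable relation is analytic. Arant, Kechris and Lutz [AKL] studied which analytic equivalence relations are Borel graphable, and asked how long the paths in a graphing must be.

### Diameter

Many natural non-Borel relations have $\delta=2$ [AKL]. Hu [H] proved that every orbit equivalence relation of a Borel action of a Polish group has a triangle-free Borel graphing of diameter at most two.

To my knowledge, the best previous lower bound is due to Lutz [L], who gave a relation with $\delta\in\{3,4\}$. He asked whether every finite value of $\delta$ occurs and whether $\infty$ occurs. He also left open the value for his own example. We answer the first two questions through a rigidity theorem.

**Theorem A.**

1. There is a closed graph $G$ on a Polish space with the following property. For every Borel graphing $R$ of $E_G$ and every nonempty countable connected graph $H$, there is an $E_G$-class $C$ such that $R{\restriction}C=G{\restriction}C\cong H$.
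2. For every $n\in\{1,2,\dots,\infty\}$ there is a Borel graphable equivalence relation $E$ with $\delta(E)=n$.

In particular, every Borel graphing of $E_G$ has a single component of infinite diameter. In contrast with Hu's theorem, every such graphing also contains an infinite clique.

In Section 6 we show that Lutz's example has $\delta=3$, rather than the value $4$ suspected in [L].

### Complexity

Borel graphability is a $\Sigma^1_3$ property of a code for an analytic equivalence relation. It was shown in [AKL] that the relation $\omega_1^x=\omega_1^y$ is Borel graphable if and only if there is a nonconstructible real. Hence no $\Pi^1_3$ formula is *provably* equivalent to Borel graphability. As the authors point out, this leaves open whether the property is in fact $\Pi^1_3$. They asked whether it is $\Sigma^1_3$-complete [AKL, Question 2]. We prove this in ZFC.

**Theorem B.** Let $S\subseteq 2^\omega$ be $\Sigma^1_3$. There is a family $(E_p)_{p\in2^\omega}$ of equivalence relations on a recursively presented Polish space, with $\{(p,x,x'):x\mathrel{E_p}x'\}$ in $\Sigma^1_1$, such that:

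- if $p\in S$, then $E_p$ has a Borel graphing of diameter at most two;
- if $p\notin S$, then $E_p$ has no Borel graphing.

A Borel reduction is *invariant* if its image is a union of classes. Borel graphability is closed downward under such reductions [AKL], so one might hope to characterize it by a list of obstructions. Theorem B rules out a countable list.

**Corollary C.**

1. The set of codes of Borel graphable analytic equivalence relations is $\mathbf\Sigma^1_3$-complete. So is the set of codes of those with $\delta\le n$, for each finite $n\geq2$.
2. There is no countable family $\mathcal F$ of analytic equivalence relations such that an analytic equivalence relation $E$ fails to be Borel graphable exactly when some member of $\mathcal F$ has an invariant Borel reduction to $E$.
3. Every $\Sigma^1_3$ sentence is equivalent, provably in ZFC, to the Borel graphability of a specific $\Sigma^1_1$ equivalence relation. For example, this applies to "$0^\#$ exists".

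### Methods and notation

Theorem A uses a variant of Steel's forcing with tagged trees [St], presented as a Baire category argument.

Theorem B uses a form of Kumabe–Slaman forcing (see [SS]), Martin's theorem on hyperdegrees [Ma], and the witness coding method of [AKL]. The first two tools were applied to the relation $\omega_1^x=\omega_1^y$ in [AKL]. Our new ingredient is a diagonal construction in which each fiber names a possible set of neighbors for its own base point. We prove all the forcing lemmas that we need.

We write $\mathrm{Tr}$ for the Polish space of trees on $\omega$, including the empty tree, and $[T]$ for the set of infinite branches of $T$. Turing reducibility is $\le_T$, and $y\le_h z$ means that $y$ is $\Delta^1_1(z)$. Standard background is in [K] and [Mo].

## 2. An independence lemma for unique branches

The following lemma produces trees with unique branches such that prescribed Borel tests, given finitely many of the branches, cannot certify that any further branch exists. For a single tree, it gives the known Borel inseparability of the well-founded trees from the trees with a unique branch, due to Becker (see [K, §35]).

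**Lemma 2.1.** Let $I$ be countable. For each finite $F\subseteq I$, let $B_F\subseteq \mathrm{Tr}^I\times(\omega^\omega)^F$ be a Borel set containing no pair $(T,h)$ such that
$$[T_i]=\{h_i\}\ \text{ for } i\in F,\qquad [T_i]=\varnothing\ \text{ for } i\notin F.$$
Then there are $T\in\mathrm{Tr}^I$ and $h\in(\omega^\omega)^I$ such that $[T_i]=\{h_i\}$ for every $i\in I$, and $(T,h{\restriction}F)\notin B_F$ for every finite $F$.

The rest of this section is the proof.

### Spaces of tagged trees

Let $\theta\ge1$ be a countable ordinal, to be chosen later, and put $\lambda=\omega\cdot\theta$. A *tag* is either an ordinal $\le\lambda$ or the symbol $\infty$, which is larger than all ordinals.

A *node* is a pair $(i,s)\in I\times\omega^{<\omega}$, and we say that it lies in tree $i$. Its children are the nodes $(i,s^\frown k)$. The nodes $(i,\varnothing)$ are the roots.

For $J\subseteq I$, a *$J$-condition* is a function $p$ from a finite set of nodes, closed under taking parents, to the tags, satisfying the following rules.

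- **(i)** A root $(i,\varnothing)$ has tag $\infty$ if $i\in J$, and tag $\lambda$ otherwise.
- **(ii)** A node tagged $\infty$ has at most one child tagged $\infty$.
- **(iii)** If $v$ is a child of $u$ and $p(u)$ is an ordinal, then $p(v)<p(u)$ or $p(v)=p(u)=0$.

Let $Z_J$ be the set of taggings of *all* nodes that satisfy these rules, with "exactly one" in (ii). It is a $G_\delta$ subset of a countable product of countable discrete spaces, so it is Polish.

The sets $[p]=\{t\in Z_J:p\subseteq t\}$ form a basis, and each is nonempty. To extend $p$, tag the missing roots by (i), prolong each chain of $\infty$-nodes through unused nodes, and tag all remaining nodes $0$.

For $t\in Z_J$, put $T_i=\{s:t(i,s)\ne0\}$. By (iii), this is a tree, and every node on an infinite branch of it has tag $\infty$. Thus $T_i$ has exactly one branch $h_i$ if $i\in J$, and none otherwise. For finite $F\subseteq J$, we obtain a continuous map
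$$\pi_{J,F}:Z_J\to\mathrm{Tr}^I\times(\omega^\omega)^F,\qquad t\mapsto(T,h{\restriction}F).$$

### Retagging

Fix a finite $F\subseteq I$. Let $p$ be a $J$-condition and $q$ a $K$-condition, where $F\subseteq J\cap K$. For $1\le\beta\le\theta$, write $p\approx_\beta q$ if:

- $p$ and $q$ have the same domain;
- $\min(p(u),\omega\beta)=\min(q(u),\omega\beta)$ for each $u$ in that domain;
- $p$ and $q$ have the same $\infty$-nodes in every tree $i\in F$.

**Claim 1.** Suppose $1\le\beta<\theta$ and $p\approx_{\beta+1}q$. For every $J$-condition $p'\supseteq p$ there is a $K$-condition $q'\supseteq q$ with $p'\approx_\beta q'$.

*Proof.* Call $u\in\operatorname{dom}p'$ *high* if $p'(u)\ge\omega\beta$. The parent of a high node is high. For high $u$, let $\rho(u)$ be the largest $k\geq 0$ such that $u$ has a high descendant $k$ levels below it.

Extend $q$ to the new nodes $v$ as follows.

- If $v$ is a root, tag it according to rule (i) for $K$.
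- If $v$ is not high, or is an $\infty$-node of $p'$ in a tree $i\in F$, put $q'(v)=p'(v)$.
- In all other cases, put $q'(v)=\omega\beta+\rho(v)$.

The three requirements for $p'\approx_\beta q'$ hold, as do rules (i) and (ii). To check (iii), let $v$ be a new child of $u$, with $q'(u)$ an ordinal.

If $v$ is not high, then $q'(v)=p'(v)<\omega\beta$. Either $q'(u)=p'(u)$ or $q'(u)\ge\omega\beta$, so (iii) holds.

Suppose $v$ is high. It is not an $\infty$-node of $p'$ in a tree $i\in F$, since then $q'(u)$ would be $\infty$. Hence
$$q'(v)=\omega\beta+\rho(v)<\omega\beta+\rho(u),$$
and it suffices to show that $q'(u)\ge\omega\beta+\rho(u)$.

This is clear if $q'(u)\ge\omega(\beta+1)$, which includes the case that $u$ is a root. It holds by definition if $u$ is a new node other than a root. In the remaining case, $u$ is old and $q(u)=p(u)<\omega(\beta+1)$. The tags of $p'$ then decrease strictly along a chain of $\rho(u)$ steps from $u$ to a high node. So $q(u)\ge\omega\beta+\rho(u)$. ∎

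For Borel $B\subseteq\mathrm{Tr}^I\times(\omega^\omega)^F$, write $p\Vdash B$ if $\pi_{J,F}^{-1}(B)$ is comeager in $[p]$. Call $B$ *$\beta$-stable* if, for every countable $\theta\ge\beta$, all $J,K\supseteq F$, and all conditions $p\approx_\beta q$,
$$p\Vdash B\iff q\Vdash B.$$

**Claim 2.** Every Borel set is $\beta$-stable for some countable $\beta\geq1$.

*Proof.* The sets $\{(T,h):s\notin T_i\}$ for $i\in I$, and $\{(T,h):s\not\subset h_i\}$ for $i\in F$, generate the Borel sets. Each is $2$-stable. Indeed, let $B$ be one of them, and suppose $p\approx_2q$ and $p\nVdash B$. Some $p'\supseteq p$ gives $(i,s)$ a nonzero tag, or the tag $\infty$, respectively. By Claim 1, so does some $q'\supseteq q$. Thus $q\nVdash B$, and the converse is symmetric.

A $\beta$-stable set is $\gamma$-stable for all countable $\gamma\ge\beta$. Therefore, if each $B_n$ is $\beta_n$-stable, then $\bigcap_nB_n$ is $(\sup_n\beta_n)$-stable.

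Finally, let $B$ be $\beta$-stable. Suppose $p\approx_{\beta+1}q$ and $p\nVdash B^c$. By the Baire property, some $p'\supseteq p$ has $p'\Vdash B$. Claim 1 gives $q'\supseteq q$ with $p'\approx_\beta q'$. Then $q'\Vdash B$, so $q\nVdash B^c$. By symmetry, $B^c$ is $(\beta+1)$-stable. ∎

*Proof of Lemma 2.1.* There are countably many finite $F\subseteq I$, so we can choose $\theta$ such that every $B_F^c$ is $\theta$-stable.

By hypothesis, $\pi_{F,F}^{-1}(B_F^c)=Z_F$. The empty $F$-condition and the empty $I$-condition are related by $\approx_\theta$. Hence $\pi_{I,F}^{-1}(B_F^c)$ is comeager in $Z_I$. Any point in the intersection of these comeager sets gives the required $T$ and $h$. ∎

## 3. Proof of Theorem A

Let $H$ be a graph on a countable set $I$. Define
$$X_H=\{(T,i,h)\in\mathrm{Tr}^I\times I\times\omega^\omega:h\in[T_i]\}.$$
This is a closed subspace of a Polish space. Define a closed graph $G_H$ on it by
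$$(T,i,h)\mathrel{G_H}(T',j,h')\iff T=T'\text{ and }i\mathrel Hj.$$
The *fiber* over $T$ is the set of points with first coordinate $T$. Each fiber is a union of $E_{G_H}$-classes.

**Proposition 3.1.** For every Borel graphing $R$ of $E_{G_H}$, there is a fiber on which $R$ and $G_H$ agree and are isomorphic to $H$.

*Proof.* For a two-element set $F=\{i,j\}$, let $B_F$ consist of the $(T,h_i,h_j)$ such that $h_i\in[T_i]$, $h_j\in[T_j]$, and the graphs $R$ and $G_H$ disagree on the pair
$$(T,i,h_i),\quad(T,j,h_j).$$
This set is Borel. For all other $F$, put $B_F=\varnothing$.

Suppose $[T_i]=\{h_i\}$, $[T_j]=\{h_j\}$, and all the other trees are well-founded. Then the fiber over $T$ has exactly two points. In any graphing of $E_{G_H}$, these points are adjacent exactly when they are equivalent. Thus $(T,h_i,h_j)\notin B_{\{i,j\}}$, and Lemma 2.1 applies.

For the resulting $T$ and $h$, the fiber over $T$ is $\{(T,i,h_i):i\in I\}$. On this fiber, $G_H$ is a copy of $H$, and $R$ agrees with $G_H$ on every pair. ∎

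*Proof of Theorem A(1).* Take the union of these graphs over all graphs $H$ on $\omega$, with $H$ as an extra coordinate. Thus the vertices are the tuples $(H,T,i,h)$ with $h\in[T_i]$. Two tuples are adjacent when they have the same $H$ and $T$ and their indices are $H$-adjacent. This is a closed graph $G$ on a Polish space.

For every countable $H$, the graph $G_H$ is a copy of the restriction of $G$ to a closed $E_G$-invariant set. If $H$ is finite, add isolated vertices to it and require their trees to be empty. A Borel graphing of $E_G$ therefore restricts to a Borel graphing of $E_{G_H}$. When $H$ is connected, the fiber given by Proposition 3.1 is a single class. ∎

*Proof of Theorem A(2).* For $n=1$, take any Borel equivalence relation other than equality. For $n=\infty$, apply Proposition 3.1 to an infinite path.

For $2\le n<\infty$, let $H$ be the path with vertices $0,1,\dots,n$. Two equivalent points of $X_H$ with different indices $i,j$ have $G_H$-distance $|i-j|\le n$. Two distinct equivalent points with the same index have a common neighbor. Hence $\delta(E_{G_H})\le n$.

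By Proposition 3.1, every Borel graphing has a component that is a path with $n$ edges. So $\delta(E_{G_H})=n$. ∎

## 4. Coding with a key

We use the following published results in their relativized forms.

- **(F1)** The relation $y\le_hz$ is $\Pi^1_1$. If $N(x,b)$ is $\Sigma^1_1$, then so is $(\forall b\le_hy)\,N(x,b)$. (Kleene; see [Mo, 4D].)
- **(F2)** Every member of a countable $\Sigma^1_1(z)$ set of reals is $\le_hz$. (Harrison; see [Mo, 4F].)
- **(F3)** If $B$ is an uncountable $\Delta^1_1(z)$ set of reals, then for every real $b$ there is $y\in B$ with $b\le_hz\oplus y$. (Martin [Ma], and independently Friedman.)
- **(F4)** If $a\not\le_Tw$, then every nonempty $\Pi^0_1(w)$ subset of $(2^\omega)^k$ has a member that does not compute $a$. (Jockusch–Soare [JS].)

Let $Y=(2^{<\omega})^\omega$, a recursive copy of Baire space. A *stem* is a finite sequence of binary strings.

For a *key* $a\in2^\omega$, define $f_a:Y\to2^\omega$ as follows. List, in order of occurrence, the entries of $y$ that are initial segments of $a$. If there are infinitely many, let $f_a(y)$ be the sequence of parities of their lengths. Otherwise put $f_a(y)=0^\omega$. The map $f_a$ is Borel and onto, and $f_a(y)\le_Ta\oplus y$.

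Let $F\subseteq2^\omega$ be finite, let $s$ be a stem, and let $t$ be a stem or an element of $Y$. Write $t\sqsupseteq_Fs$ if $t$ extends $s$, possibly trivially, and no entry of $t$ beyond $s$ is an initial segment of a member of $F$. This relation is transitive.

For a set $V$ of stems, say that $F$ *blocks $V$ above $s$* if there is no $t\in V$ with $t\sqsupseteq_Fs$.

### Codes and tables

A *code* $c$ consists of a nonempty tree $\Gamma$ on $\omega$ and, for each $u\in\Gamma$, a set $U_u$ of stems closed under extension. Let $O_u\subseteq Y$ be the open set generated by $U_u$. Let $\operatorname{ch}(u)$ be the set of children of $u$ in $\Gamma$.

If $\Gamma$ is well-founded, we call $c$ well-founded and define recursively
$$B_u=Y\setminus\Big(O_u\cup\bigcup_{v\in\operatorname{ch}(u)}B_v\Big),\qquad B(c)=B_\varnothing.$$
The set $B(c)$ is $\Delta^1_1(c)$. Every Borel subset of $Y$ has a well-founded code, since the coded sets include the closed sets and are closed under complements and countable unions.

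A *table* for a code $c$, well-founded or not, is a family $W=(W_u)_{u\in\Gamma}$ of sets of stems such that
$$s\in W_u\iff\text{some finite }F\text{ blocks }V_u\text{ above }s,
\quad\text{where } V_u=U_u\cup\bigcup_{v\in\operatorname{ch}(u)}W_v.$$

The set $V_u$ is c.e. in $c\oplus W$. Consequently, the $k$-tuples of reals whose entries form a set blocking $V_u$ above $s$ constitute a $\Pi^0_1(c\oplus W)$ subset of $(2^\omega)^k$, uniformly in $k,u,s$. By compactness, nonemptiness of this set is arithmetical. Thus "$W$ is a table for $c$" is an arithmetical relation.

By recursion, a well-founded code $c$ has exactly one table. By (F2), that table is $\le_hc$.

A *system of blockers* for $(c,W)$ is a choice of a finite set $F_{u,s}$ blocking $V_u$ above $s$, for each $u\in\Gamma$ and $s\in W_u$. Such a system is coded by a single real. Given one, put
$$C_u=\{y\in Y:(\exists s\in W_u)\ y\sqsupseteq_{F_{u,s}}s\}.$$
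Call $y$ *generic* for the system if, for every $u\in\Gamma$,
$$y\in C_u\cup O_u\cup\bigcup_{v\in\operatorname{ch}(u)}C_v.\tag{1}$$
Being a system of blockers and being generic for it are arithmetical conditions, whatever the rank of $c$.

**Lemma 4.1.** Let $c$ be well-founded, with table $W$. If $y$ is generic for a system of blockers, then $y\in B(c)$ if and only if $y\in C_\varnothing$. In particular, if $W_\varnothing=\varnothing$, then no generic belongs to $B(c)$.

*Proof.* We first show that $C_u$ is disjoint from $O_u\cup\bigcup_{v\in\operatorname{ch}(u)}C_v$.

If $y\in O_u$, then $y{\restriction}n\in U_u$ for all large $n$. If $y\in C_v$, as witnessed by $t\in W_v$, then $F_{v,t}$ blocks $V_v$ above $y{\restriction}n$ for every $n\ge|t|$. Hence $y{\restriction}n\in W_v$ for those $n$. In either case, $y{\restriction}n\in V_u$ for all large $n$. This is impossible if $y\sqsupseteq_{F_{u,s}}s$ for some $s\in W_u$, which proves disjointness.

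For generic $y$, condition (1) now gives
$$y\in C_u\iff y\notin O_u\cup\bigcup_{v\in\operatorname{ch}(u)}C_v.$$
Induction on $\Gamma$ yields $y\in C_u\iff y\in B_u$. ∎

**Lemma 4.2.** Let $c$ be well-founded, with table $W$.

1. Every system of blockers has a generic. If $W_\varnothing\ne\varnothing$, then $B(c)\ne\varnothing$.
2. If $a\not\le_Tc\oplus W$, there is a system of blockers such that, for every $d\in2^\omega$, some $y$ generic for that system has $f_a(y)=d$.

*Proof.* Fix a system of blockers and a real $a$. A *condition* is a pair $(s,F)$ consisting of a stem and a finite set of reals. Say that $(t,F')$ extends $(s,F)$ if $t\sqsupseteq_Fs$ and $F'\supseteq F$. A sequence of successive extensions $(s_k,F_k)$ with $|s_k|\to\infty$ determines a point $y$ such that $y\sqsupseteq_{F_k}s_k$ for every $k$.

Given $(s,F)$ and $u\in\Gamma$, the following extension ensures (1) for $u$.

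- If $s\in W_u$, pass to $(s,F\cup F_{u,s})$.
- Otherwise, $F\cup\{a\}$ does not block $V_u$ above $s$. Choose $t\in V_u$ with $t\sqsupseteq_{F\cup\{a\}}s$. If $t\in U_u$, pass to $(t,F)$. If not, choose $v\in\operatorname{ch}(u)$ with $t\in W_v$, and pass to $(t,F\cup F_{v,t})$.

This step adds no initial segment of $a$ to the stem. The only reals it adds to $F$ come from the system of blockers.

For part 1, take $a$ arbitrary. Perform this step for every $u$, and also lengthen the stem infinitely often. Lengthening is always possible because $F$ is finite. The result is a generic. If $s\in W_\varnothing$, start from $(s,F_{\varnothing,s})$. The generic then lies in $C_\varnothing$, and hence in $B(c)$ by Lemma 4.1.

For part 2, use (F4) to choose every $F_{u,s}$ so that $a\notin F_{u,s}$. This choice does not depend on $d$.

Given $d$, start from the empty condition. At stage $k$, perform the step above for the $k$th node of $\Gamma$, if there is one. The current finite set $F$ does not contain $a$. We can therefore append the entry $a{\restriction}m$, where $m\equiv d(k)\pmod2$ and $m$ is large enough that $a{\restriction}m$ is not an initial segment of any member of $F$.

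The resulting $y$ is generic. The appended entries are exactly its entries that are initial segments of $a$, so $f_a(y)=d$. ∎

The order of quantifiers in part 2 matters: $d$ may contain a code for the table and for the system of blockers itself.

### A diagonal parametrization

**Lemma 4.3.** There are computable maps $z\mapsto c_0(z)$ and $z\mapsto c_1(z)$ from $2^\omega$ to codes with the following property. For any Borel sets $D_0,D_1\subseteq2^\omega\times Y$, there is $z$ such that both codes $c_i(z)$ are well-founded and
$$B(c_i(z))=\{y:(z,y)\in D_i\}\qquad(i=0,1).$$

*Proof.* Code subsets of $2^\omega\times Y$ in the same way as subsets of $Y$. Describe the open set at a node $u$ by a set $\Lambda_u$ of pairs $(\sigma,s)$, where $\sigma$ is a binary string and $s$ is a stem of the same length.

Interpret each $z\in2^\omega$ computably as a pair of such codes, in such a way that every pair occurs. Obtain $c_i(z)$ from the $i$th code of the pair by keeping its tree and putting
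$$U_u=\{t:(\exists m\le|t|)\ (z{\restriction}m,t{\restriction}m)\in\Lambda_u\}.$$
This takes the section at $z$ of the open set at each node. Given $D_0,D_1$, let $z$ be a pair of well-founded codes for them. ∎

## 5. Proof of Theorem B

Write $S=\{p:\exists a\,P(p,a)\}$, where $P\subseteq 2^\omega\times2^\omega$ is $\Pi^1_2$.

### The equivalence relations

Let $Q(p,z)$ be the statement
$$\text{for every table }W\text{ for }c_0(z),\text{ there is }a\le_Tz\oplus W\text{ with }P(p,a).$$
The quantifier on $a$ is a number quantifier, so $Q$ is $\Pi^1_2$. Fix a $\Sigma^1_1$ relation $N$ such that
$$Q(p,z)\iff\forall b\ N(p,z,b).$$

A real $e$ is a *certificate* for $(z,i,y)\in2^\omega\times2\times Y$ if one of the following holds.

- **(C1)** $e$ codes an infinite branch through the tree of $c_0(z)$ or of $c_1(z)$.
- **(C2)** $i=1$, and $e$ codes a table $W$ for $c_0(z)$ with $W_\varnothing\ne\varnothing$.
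- **(C3)** $i=0$, and $e$ codes a table $W$ for $c_0(z)$ with $W_\varnothing=\varnothing$, together with a system of blockers for which $y$ is generic.

This is an arithmetical relation.

Let $\Omega=\{*\}\sqcup(2\times Y)$. Let $A_{p,z}\subseteq\Omega$ consist of $*$ and all pairs $(i,y)$ such that either $(z,i,y)$ has a certificate, or
$$y\not\le_hz\quad\text{and}\quad(\forall b\le_hz\oplus y)\ N(p,z,b).\tag{2}$$
On $2^\omega\times\Omega$, define
$$(z,\xi)\mathrel{E_p}(z',\xi')\iff z=z'\text{ and }\big(\xi=\xi'\text{ or }\xi,\xi'\in A_{p,z}\big).$$
Each $E_p$ is an equivalence relation. By (F1), the family is uniformly $\Sigma^1_1$.

### If $p\notin S$, there is no Borel graphing

Suppose that $p\notin S$ and that $R$ is a Borel graphing of $E_p$. Apply Lemma 4.3 to
$$D_i=\{(z,y):(z,*)\mathrel R(z,(i,y))\}\qquad(i=0,1).$$
Fix the resulting $z$. Put $B^i=B(c_i(z))$, and let $W$ be the table for $c_0(z)$. The neighbors of $(z,*)$ are exactly the points $(z,(i,y))$ with $y\in B^i$. In particular, $\{i\}\times B^i\subseteq A_{p,z}$.

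**Claim.** For some $i$, the set $B^i$ is nonempty and no triple $(z,i,y)$ with $y\in B^i$ has a certificate.

*Proof.* Both codes are well-founded, so (C1) never applies.

If $W_\varnothing\ne\varnothing$, take $i=0$. The set $B^0$ is nonempty by Lemma 4.2(1), and neither (C2) nor (C3) applies.

Suppose $W_\varnothing=\varnothing$. Generics exist, so by (C3) the set $A_{p,z}$ contains a point other than $*$. Therefore $(z,*)$ has a neighbor, and some $B^i$ is nonempty. Take this $i$. Clause (C2) does not apply. Clause (C3) applies only to triples $(z,0,y)$ with $y$ generic, and such $y$ lie outside $B^0$ by Lemma 4.1. ∎

For this $i$, every $y\in B^i$ satisfies (2). Thus $B^i$ is a nonempty $\Delta^1_1(z)$ set with no member $\le_hz$. By (F2), it is uncountable.

Since $c_0(z)$ has a table and $p\notin S$, the statement $Q(p,z)$ is false. Choose $b$ with $\neg N(p,z,b)$. By (F3), some $y\in B^i$ satisfies $b\le_hz\oplus y$. This contradicts (2).

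### If $p\in S$, there is a Borel graphing of diameter at most two

Fix $a$ with $P(p,a)$. We use $a$ as a key.

First fix an arithmetical set $K\subseteq2^\omega\times2^\omega$ such that each section $K_z$ is nonempty and has no member $\le_hz$. To obtain one, use (F1) to write "$x\not\le_hz$" as $(\exists w\in2^\omega)\,\Theta(z,x,w)$ with $\Theta$ arithmetical. Then put $K_z=\{x\oplus w:\Theta(z,x,w)\}$.

Split the decoded real into two halves:
$$f_a(y)=e(y)\oplus d(y).$$
Call $(z,i,y)$ a *hub* if $e(y)$ is a certificate for $(z,i,y)$, or if

- **(C4)** $e(y)$ codes a table $W$ for $c_0(z)$ with $a\le_Tz\oplus W$, together with a member of $K_z$.

The set of hubs is Borel.

**Lemma 5.1.** If $(z,i,y)$ is a hub, then $(i,y)\in A_{p,z}$.

*Proof.* This is immediate if the triple has a certificate. So assume that $c_0(z)$ is well-founded and that (C4) holds.

The table $W$ in (C4) is then the unique table for $c_0(z)$. Since $a\le_Tz\oplus W$, the statement $Q(p,z)$ is true. Hence $N(p,z,b)$ holds for every $b$.

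Also $W\le_hz$, so $a\le_hz$. If $y\le_hz$, then $e(y)\le_hz$, and $K_z$ has a member $\le_hz$. This is impossible. Thus $y\not\le_hz$, and (2) holds. ∎

**Lemma 5.2.** For all $z,d\in2^\omega$, there is a hub $(z,i,y)$ with $d(y)=d$.

*Proof.* Suppose first that $c_0(z)$ is ill-founded, or that it is well-founded and its table $W$ satisfies $W_\varnothing\ne\varnothing$ or $a\le_Tz\oplus W$. Take $i=1$ and choose $e$ as in (C1), (C2) or (C4), respectively. None of these clauses places any other requirement on $y$. Since $f_a$ is onto, we can choose $y$ with $f_a(y)=e\oplus d$.

In the remaining case, $c_0(z)$ is well-founded, $W_\varnothing=\varnothing$, and $a\not\le_Tz\oplus W$. Since $c_0(z)\le_Tz$, Lemma 4.2(2) applies. Let $e$ code $W$ and the system of blockers supplied by that lemma. There is $y$ generic for this system with $f_a(y)=e\oplus d$. By (C3), $(z,0,y)$ is a hub. ∎

Choose a Borel relation $M$ such that
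$$\xi\in A_{p,z}\iff(\exists w\in2^\omega)\ M(z,\xi,w).$$
For each hub $(z,i,y)$, write $d(y)=w_0\oplus w_1$. Join the vertex $(z,(i,y))$ by an undirected edge to every other vertex $(z,\xi)$ for which $M(z,\xi,w_0)$ or $M(z,\xi,w_1)$ holds. This graph is Borel, and it is contained in $E_p$ by Lemma 5.1.

Given $\xi_0,\xi_1\in A_{p,z}$, choose $w_j$ with $M(z,\xi_j,w_j)$ for $j=0,1$. Lemma 5.2 gives a hub over $z$ with $d(y)=w_0\oplus w_1$. The corresponding vertex is equal or adjacent to each of $(z,\xi_0)$ and $(z,\xi_1)$. So the graph is a graphing of $E_p$ of diameter at most two. This proves Theorem B. ∎

### Proof of Corollary C

Use a standard universal $\Sigma^1_1$ set to code analytic relations. The statement that a given Borel code defines a graphing of a given analytic relation is $\Pi^1_2$, with or without a bound on the diameter. Thus the sets in part 1 are $\Sigma^1_3$.

For hardness, apply Theorem B to a $\Sigma^1_3$ set that is $\mathbf\Sigma^1_3$-complete. The parametrization theorem gives a code for $E_p$ continuously in $p$. This proves part 1.

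For part 2, the statement that a Borel code defines an invariant reduction between two given analytic equivalence relations is $\Pi^1_2$. A countable family of obstructions would therefore make non-graphability $\mathbf\Sigma^1_3$, contradicting part 1. This use of complexity to exclude a basis follows Todorčević and Vidnyánszky [TV].

For part 3, take $P$ to be independent of $p$ in the construction above. ∎

## 6. Lutz's example has diameter three

In this section, "$c$-generic" has its computability-theoretic meaning. A real $x$ is $c$-generic if, for every $c$-c.e. set $D$ of strings, some initial segment of $x$ either belongs to $D$ or has no extension in $D$. We use Yu's theorem [Y]: $x\oplus y$ is $c$-generic if and only if $x$ is $c$-generic and $y$ is $(c\oplus x)$-generic.

For a well-order $L$ on $\omega$, let $r^{(L)}$ be the Turing jump of $r$ iterated along $L$. We need only that there is a Borel relation $\mathrm{Hier}(L,r,c)$ whose unique solution, for well-founded $L$, is $c=r^{(L)}$.

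The relation $E$ defined in [AKL] and studied in [L] lives on triples $(L,r,x)$, where $L$ is a linear order on $\omega$ and $r,x\in2^\omega$. Two triples are equivalent when they have the same $L$ and $r$ and one of the following holds:

- $L$ is ill-founded;
- $L$ is well-founded, and their third coordinates are either both $r^{(L)}$-generic or both not $r^{(L)}$-generic.

**Proposition 6.1.** $\delta(E)=3$.

*Proof.* Lutz [L] proved that $\delta(E)\ge3$.

For the upper bound, join distinct points $(L,r,x)$ and $(L,r,y)$ if $x\oplus y$ computes either an infinite $L$-descending sequence, or a real $c$ with $\mathrm{Hier}(L,r,c)$ such that $x$ and $y$ are both $c$-generic or both not. This is a Borel graph contained in $E$.

If $L$ is ill-founded, any real computing a descending sequence gives a vertex adjacent to the rest of its class. Suppose $L$ is well-founded, and put $c=r^{(L)}$. Then $(L,r,c)$ is adjacent to the rest of the nongeneric class. It remains to treat the generic class.

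Define $\Phi(x,w)\in2^\omega$ by writing the successive bits of $c$ at the positions where $x$ is $1$, and copying $w(n)$ at every position $n$ where $x$ is $0$. The same rule applies to finite strings of equal length. If $x$ has infinitely many ones, then $c\le_Tx\oplus\Phi(x,w)$.

We claim that if $e\ge_Tc$ and $x\oplus w$ is $e$-generic, then $\Phi(x,w)$ is $e$-generic. Given an $e$-c.e. set $D$, consider the $e$-c.e. set of strings $\sigma\oplus\tau$ with $|\sigma|=|\tau|$ and $\Phi(\sigma,\tau)\in D$. If $x\oplus w$ meets this set, then $\Phi(x,w)$ meets $D$. Otherwise, some initial segment $\sigma\oplus\tau$ of $x\oplus w$ has no extension in it. For every string $\eta$,
$$\Phi(\sigma^\frown0^{|\eta|},\tau^\frown\eta)=\Phi(\sigma,\tau)^\frown\eta.$$
So $\Phi(\sigma,\tau)$ has no extension in $D$, which proves the claim.

Now let $x,y$ be $c$-generic. Choose $g_0,g_1,g_2,g_3$ successively, each generic relative to the join of $c$, $x$, $y$ and its predecessors. Put
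$$u=\Phi(x,g_0)\oplus g_2,\qquad v=\Phi(y,g_1)\oplus\Phi(g_2,g_3).$$

Let $e=c\oplus x\oplus y\oplus g_0\oplus g_1$. By Yu's theorem and the claim, the left halves of $u$ and $v$ are $c$-generic, and their right halves are $e$-generic. Since $e$ computes $c$ and both left halves, Yu's theorem shows that $u$ and $v$ are $c$-generic.

Each of $x\oplus u$, $u\oplus v$ and $v\oplus y$ computes $c$. Hence $(L,r,x)$ and $(L,r,y)$ are at distance at most three. ∎
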